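# The exact partition rank of the determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, over every field and for every $n\ge 3$, the $n\times n$ determinant has partition rank $n$ when $n$ is odd and $n-1$ when $n$ is even. Every expansion shorter than Laplace's comes from writing the determinant as a Pfaffian. The lower bound holds for border partition rank and extends to direct sums. By a related argument we answer Bergman's 2003 question on factoring the adjugate of a generic matrix in positive characteristic.

## 1. Introduction

Let $T(v_1,\dots,v_n)$ be a multilinear form over a field $F$. An *expansion* of $T$ of length $r$ and *type* $(S_1,\dots,S_r)$ is an identity
$$T=\sum_{i=1}^r f_i\,g_i .$$
Here $\varnothing\ne S_i\subsetneq[n]$, the form $f_i$ is multilinear in $(v_j)_{j\in S_i}$, and $g_i$ is multilinear in the remaining vectors.

Naslund's *partition rank* $\operatorname{prk}(T)$ is the least length of an expansion [N]. The *border partition rank* $\underline{\operatorname{prk}}(T)$ is the least $r$ such that, over $\overline F$, the form $T$ lies in the Zariski closure of the forms of partition rank at most $r$. Thus $\underline{\operatorname{prk}}\le\operatorname{prk}$.

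Regard $\det_n$ as a multilinear form in the rows of a matrix. The Laplace expansion has length $n$. Lampert and Moshkovitz [LM] asked whether shorter expansions exist.

### Previous results

Lampert and Moshkovitz proved $\operatorname{prk}(\det_n)\ge\log_2 n+1$ and $\operatorname{prk}(\det_4)=3$. The best lower bound I know of is due to Chen and Zhao [CZ]. If $p(n)$ is the largest prime not exceeding $n$, they prove
$$p(n)\le \operatorname{prk}(\det\nolimits_n)\le n .$$
This settles prime $n$ and gives $\operatorname{prk}(\det_n)\ge n-n^{0.525}$ for large $n$. Their obstruction is $p$-torsion in the Chow ring of $\mathrm{PGL}_p$, so the bound loses the distance from $n$ to the preceding prime.

### New results

**Theorem 1.** *Over every field and for every $n\ge3$,*
$$\operatorname{prk}(\det\nolimits_n)=\underline{\operatorname{prk}}(\det\nolimits_n)=\begin{cases}n,& n\text{ odd},\\ n-1,& n\text{ even}.\end{cases}$$

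For even $n$, let $\omega$ be a nondegenerate alternating form on $F^n$, with Gram matrix $J$. Then
$$\det(v_1,\dots,v_n)=\frac1{\operatorname{Pf}J}\sum_{j=2}^n(-1)^j\,\omega(v_1,v_j)\,\operatorname{Pf}\big(\omega(v_a,v_b)\big)_{a,b\notin\{1,j\}}. \tag{1}$$
A *Pfaffian expansion* is an expansion obtained from (1) by permuting the rows and correcting the overall sign.

**Theorem 2.** *Let $n\ge 3$. Over every field, the summands of any expansion of $\det_n$ of length less than $n$ are, in some order, the summands of a Pfaffian expansion.*

Let $D_{n,k}=\det A_1+\dots+\det A_k$ be the direct sum of $k$ copies of $\det_n$. This is an $n$-linear form whose $i$th argument consists of the $i$th rows of $A_1,\dots,A_k$.

**Theorem 3.** *Over every field, for $n\ge3$ and $k\ge1$,*
$$k(n-1)\le\underline{\operatorname{prk}}(D_{n,k})\le\operatorname{prk}(D_{n,k})\le kn .$$
*Both ranks equal $k(n-1)$ if $n$ is even. Both equal $kn$ if $n$ is prime.*

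Theorem 3 bears on the comparison of partition rank with analytic rank $\operatorname{ark}$. Chen and Ye [CY] recently proved $\operatorname{prk}\le C_n\operatorname{ark}$ for $n$-linear forms over finite fields. The determinant has geometric rank $2$ and analytic rank in $(1,2]$ by [LM], so the separations in [LM, CZ] concern forms of bounded analytic rank.

Geometric and analytic rank are additive under direct sums. Theorem 3 therefore gives the ratio $(n-1)/2$ at arbitrarily large rank. In particular, an inequality $\operatorname{prk}\le C\operatorname{ark}+C'$ for all $n$-linear forms over any given finite field forces $C\ge(n-1)/2$, whatever $C'$ is. The same holds for geometric rank over any field.

Our last theorem concerns another consequence of Laplace expansion, the identity $X\operatorname{adj}(X)=\det(X)I$. Bergman [B] asked whether $\operatorname{adj}(X)$ factors further. He proved the following statement in characteristic zero, using a topological theorem of Glover, Homer and Stong [GHS], and left positive characteristic open.

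**Theorem 4.** *Let $R$ be an integral domain of any characteristic, and let $X=(x_{ij})$ be a generic $n\times n$ matrix. Suppose $\operatorname{adj}(X)=YZ$, where $Y$ and $Z$ are noninvertible $n\times n$ matrices over $R[x_{ij}]$. Then $n$ is even, and $\det Y$ or $\det Z$ is a unit multiple of $\det X$.*

Buchweitz and Leuschke [BL] had settled $n=3$. They also constructed such factorizations for every even $n\ge4$, again from alternating forms. So Theorem 4 is sharp.

### Method and credits

The starting point is the central idea of Jing and Zhang [JZ]. They compute the top power of a 2-form in two ways and so express every quantum determinant as a quantum Pfaffian. We use the case $q=1$, where the identity is classical. The row recursion of the Pfaffian has only $n-1$ terms, which gives (1). Our contribution is to show that this saving is optimal and unique.

The use of a top Chern class to obstruct short expansions is due to [CZ]. We record the degree in each row separately, using the approximation spaces of equivariant intersection theory [EG]. This produces an obstruction with rational coefficients for every $n$.

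We then evaluate the obstruction at all orderings of the $n$th roots of unity, a device used for the cohomology of flag varieties in [DMR]. For even $n$, antipodal roots form a perfect matching of the rows. These matchings force the Pfaffian pattern.

## 2. The Pfaffian expansion

We recall the argument of [JZ] at $q=1$. Let $n=2m$. Work over $\mathbb Z$, treating the coordinates $v_{ic}$ of the rows and the entries $J_{cd}$, $c<d$, as indeterminates. In the exterior algebra on $\xi_1,\dots,\xi_n$, put $\theta_c=\sum_i v_{ic}\xi_i$ and
$$\Omega=\sum_{c<d}J_{cd}\,\theta_c\wedge\theta_d=\sum_{i<j}\omega(v_i,v_j)\,\xi_i\wedge\xi_j .$$
The two expressions for $\Omega$ give two expressions for the coefficient of $\xi_1\wedge\dots\wedge\xi_n$ in $\Omega^m$:
$$m!\,\operatorname{Pf}(J)\det(v_1,\dots,v_n)=m!\,\operatorname{Pf}\big(\omega(v_i,v_j)\big).$$
Cancel $m!$, specialize to $F$, and expand the Pfaffian along its first row. This proves (1). For even $n\ge4$ it is an expansion of length $n-1$.

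Together with the Laplace expansion, this gives all the upper bounds in Theorems 1 and 3.

## 3. The obstruction

Let $e_1,\dots,e_n$ be the elementary symmetric polynomials in $\mathbb Q[x_1,\dots,x_n]$. Put
$$I=(e_2,\dots,e_n),\qquad x_S=\sum_{j\in S}x_j .$$

**Proposition 5.** *Suppose that, over $\overline F$, the form $D_{n,k}$ lies in the Zariski closure of the forms with an expansion of type $(S_1,\dots,S_r)$. Then*
$$P:=x_{S_1}\cdots x_{S_r}\in(e_1)+I^k .$$

The conclusion is a statement over $\mathbb Q$, whatever the characteristic of $F$.

*Proof.* We may assume $F=\overline F$. All Chow groups in this proof have rational coefficients. We use excision, homotopy invariance, the projective bundle formula, and the basic properties of Chern classes and divisors [F, Chapters 1–3].

Let $B=(\mathbb P^r)^{n-1}$. For $i<n$, let $L_i$ be the pullback of $\mathcal O(1)$ from the $i$th factor. Put $L_n=(L_1\otimes\dots\otimes L_{n-1})^{-1}$. With $x_i=c_1(L_i)$,
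$$A^*(B)=\mathbb Q[x_1,\dots,x_n]/(e_1,x_1^{r+1},\dots,x_{n-1}^{r+1}).$$
Since $P$ has degree $r$, it suffices to show that its image lies in $I^kA^*(B)$.

Let $M$ be the total space of $\bigoplus_iL_i^{\oplus n}$. Its points over $b\in B$ are the $n\times n$ matrices whose $i$th row has entries in the line $L_i(b)$. Powers of $B$-schemes will mean fibre powers over $B$. By homotopy invariance, $A^*(M^k)=A^*(B)$.

A multilinear form in the arguments indexed by $S$ defines a section of $L_S=\bigotimes_{j\in S}L_j$ on $M^k$. Since $L_{[n]}$ is trivial, an $n$-linear form $T$ defines a regular function on $M^k$. Write $U_T$ for the open set where this function is nonzero, and put $D=D_{n,k}$.

**Step 1: $P$ restricts to zero on $U_D$.**

If $T=\sum f_ig_i$ has the given type, then $(f_1,\dots,f_r)$ is a nowhere vanishing section of $\bigoplus_iL_{S_i}$ on $U_T$. The top Chern class of this bundle is $P$. Hence $P$ vanishes on $U_T$.

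Now suppose only that $D$ is in the closure of such forms. By curve selection, there are a smooth curve $C$, a point $c_0\in C$, and a regular family of forms $(T_c)_{c\in C}$ such that:

- $T_{c_0}=D$;
- over $C\setminus\{c_0\}$, the forms $T_c$ have expansions of the given type whose coefficients are regular in $c$.

Let $\mathcal U\subset C\times M^k$ be the open set where $T_c\ne0$, and let $\iota:U_D\to\mathcal U$ be the inclusion of the fibre over $c_0$. The argument above shows that $P$ vanishes on $\mathcal U\setminus U_D$. By excision, $P|_{\mathcal U}=\iota_*\alpha$ for some $\alpha$. The divisor $U_D$ has trivial normal bundle, so $P|_{U_D}=\iota^*\iota_*\alpha=0$.

Let $H_m\subset M^m$ be the hypersurface $\det A_1+\dots+\det A_m=0$, and put $\Delta=H_1$. By excision again, $P$ lies in the image of $A_*(H_k)\to A_*(M^k)$.

**Step 2: this image equals the image of $A_*(\Delta^k)$.**

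There is nothing to prove if $k=1$. In general, put $W_j=\Delta^j\times_BH_{k-j}$, so that
$$H_k=W_0\supset W_1\supset\dots\supset W_{k-1}=\Delta^k .$$
Fix $j\le k-2$. The open set $O=W_j\setminus W_{j+1}$ is defined inside $\Delta^j\times_BM^{k-j}$ by
$$\det A_{j+1}=-\sum_{a>j+1}\det A_a\ne0 .$$
Rescaling the first column of $A_{j+1}$ identifies $O\times\mathbb G_m$, over $\Delta^j$, with
$$\Big\{\det A_{j+1}\ne0,\ \ \sum_{a>j+1}\det A_a\ne0\Big\}\subset \Delta^j\times_BM^{k-j}.$$
This is an open subset of a vector bundle over $\Delta^j$. So every class on $O\times\mathbb G_m$ is pulled back from $\Delta^j$. Apply this to the pullback of a class on $O$, and intersect with the divisor $O\times\{1\}$. It follows that every class on $O$ is pulled back from $\Delta^j$.

The projection $W_j\to\Delta^j$ is a Zariski locally trivial fibration, and so is flat. By excision, $A_*(W_j)$ is therefore generated by classes from $W_{j+1}$ and by the classes $[Z\times_BH_{k-j}]$, for subvarieties $Z\subset\Delta^j$.

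Each of the latter is the divisor of the nonzero regular function $\sum_{a>j}\det A_a$ on the variety $Z\times_BM^{k-j}$. It thus maps to zero in $A_*(M^k)$. Hence $A_*(W_j)$ and $A_*(W_{j+1})$ have the same image, and Step 2 follows.

**Step 3: the image of $A_*(\Delta^k)$ lies in $I^kA^*(B)$.**

Let
$$\widetilde\Delta=\{(A,[u])\in M\times\mathbb P^{n-1}:Au=0\}.$$
Over $B\times\mathbb P^{n-1}$, this is the kernel of a surjection of vector bundles $M\to\bigoplus_iL_i\otimes\mathcal O(1)$.

The map $\widetilde\Delta^k\to\Delta^k$ is proper and surjective, so it is surjective on rational Chow groups. Moreover, $\widetilde\Delta^k$ is a vector bundle over $B\times(\mathbb P^{n-1})^k$. Its Chow group is therefore generated over $A^*(B)$ by the monomials $h_1^{b_1}\cdots h_k^{b_k}$ in the hyperplane classes, with $0\le b_a\le n-1$.

The class of $\widetilde\Delta^k$ in $M^k\times(\mathbb P^{n-1})^k$ is
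$$\prod_{a=1}^k\prod_{i=1}^n(h_a+x_i).$$
Pushing forward to $M^k$ extracts the coefficient of $(h_1\cdots h_k)^{n-1}$. So the generator $h_1^{b_1}\cdots h_k^{b_k}$ maps to $e_{b_1+1}\cdots e_{b_k+1}$. Since $e_1=0$ in $A^*(B)$, this lies in $I^kA^*(B)$. ∎

## 4. Subset sums and roots of unity

Throughout this section $n\ge3$, and $\mu_n\subset\mathbb C$ is the set of $n$th roots of unity. An *ordering* of $\mu_n$ is a point of $\mathbb C^n$ whose coordinates list each element of $\mu_n$ once.

**Lemma 6.** *Let $S_1,\dots,S_r$ be nonempty proper subsets of $[n]$, and suppose $P=\prod_i x_{S_i}$ lies in $(e_1)+I^k$. Then:*

*(a) $r\ge k(n-1)$.*

*(b) If $r<kn$, then at every ordering of $\mu_n$ some $x_{S_i}$ vanishes.*

*Proof.* By homogeneity, $P$ is congruent modulo $e_1$ to a polynomial combination of products $e_{j_1}\cdots e_{j_k}$ with $j_1+\dots+j_k\le r$.

(b) If $r<kn$, each of these products has a factor $e_j$ with $j\le n-1$. The polynomials $e_1,\dots,e_{n-1}$ vanish at every ordering of $\mu_n$, and hence so does $P$.

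(a) Suppose $r<k(n-1)$. Then each product has a factor $e_j$ with $j\le n-2$. So $P$ vanishes on
$$\Gamma=\{e_1=\dots=e_{n-2}=0\}\subset\mathbb P^{n-1}_{\mathbb C}.$$
We claim that $\Gamma$ is irreducible. By Newton's identities, it is also defined by the power sums $\sum_i x_i^s$ for $1\le s\le n-2$.

Take a point of $\Gamma$. Let $z_1,\dots,z_t$ be its distinct nonzero coordinate values, with multiplicities $m_1,\dots,m_t>0$. If $t\le n-2$, then $\sum_l m_lz_l^s=0$ for $s=1,\dots,t$, contradicting the invertibility of the Vandermonde matrix. Thus $t\ge n-1$.

It follows that the Jacobian matrix $(s\,x_i^{s-1})$ has rank $n-2$ at every point of $\Gamma$. So $\Gamma$ is a smooth complete intersection curve. Projective complete intersections of positive dimension are connected, and the claim follows.

Consequently a single factor $x_S$ of $P$ vanishes on $\Gamma$. By symmetry, so does $x_{S'}$ for every $S'$ with $|S'|=|S|$. Since $0<|S|<n$, taking differences shows that all $x_i-x_j$ vanish on $\Gamma$. Together with $e_1=0$, this makes $\Gamma$ empty, a contradiction. ∎

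**Lemma 7.** *For $1\le s\le n-1$, let $\pi_s$ be the probability that a uniformly random $s$-subset of $\mu_n$ has sum zero. Then $\pi_s\le1/(n-1)$. Equality holds only if $n$ is even and $s\in\{2,n-2\}$.*

*Proof.* Since $\pi_s=\pi_{n-s}$, we may assume $s\le n/2$. Clearly $\pi_1=0$. Also $\pi_2=0$ for odd $n$, and $\pi_2=1/(n-1)$ for even $n$.

Let $3\le s\le n/2$ and argue by induction. First choose $s-2$ elements at random, with sum $\sigma$. Then choose a random pair among the remaining $m=n-s+2$ elements. Note that $n/2+2\le m\le n-1$.

If $\sigma\ne0$, at most one pair has sum $-\sigma$. Indeed, both members of such a pair lie on the unit circles centred at $0$ and at $-\sigma$, and these circles meet in at most two points. If $\sigma=0$, at most $m/2$ pairs have sum zero. Therefore
$$\pi_s\le\frac{1+\pi_{s-2}\,m/2}{\binom m2}\le\frac3{m(m-1)}\le\frac{12}{(n+4)(n+2)}<\frac1{n-1}.$$
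The last inequality holds because $(n+4)(n+2)-12(n-1)=(n-3)^2+11>0$. ∎

**Lemma 8.** *Let $S_1,\dots,S_r$ be nonempty proper subsets of $[n]$ with $r<n$. Suppose that at every ordering of $\mu_n$ some $x_{S_i}$ vanishes. Then $n$ is even and $r=n-1$. Moreover, after replacing some of the sets by their complements, they are the pairs $\{a,j\}$, $j\ne a$, for a fixed $a\in[n]$.*

*Proof.* Choose an ordering uniformly at random, and let $E_i$ be the event $x_{S_i}=0$. By Lemma 7,
$$1\le\sum_{i=1}^r\Pr(E_i)\le\frac r{n-1}\le1 .$$
Equality holds throughout. So $r=n-1$, the integer $n$ is even, every $|S_i|$ is $2$ or $n-2$, and the events $E_i$ are pairwise disjoint.

Complementing $S_i$ does not change $E_i$, so we may assume that each $S_i$ is a pair. Then $E_i$ says that the two positions in $S_i$ hold antipodal roots. Two disjoint pairs of positions can do so simultaneously. Hence the $S_i$ are distinct and pairwise intersecting.

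A family of pairwise intersecting pairs is a star or a triangle. A triangle requires $n=4$, and in that case the complementary pairs form a star. ∎

## 5. Proofs of Theorems 1–3

**Proof of Theorem 1.** The upper bounds were proved in Section 2. Suppose $\underline{\operatorname{prk}}(\det_n)=r<n$. There are finitely many types of length $r$, so $\det_n$ lies in the closure of the forms of one type. Proposition 5, Lemma 6(b) and Lemma 8 show that $n$ is even and $r=n-1$. ∎

**Proof of Theorem 3.** Proposition 5 and Lemma 6(a) give the lower bound $k(n-1)$. For even $n$ this matches the upper bound from (1).

Let $n$ be prime. The minimal polynomial of a primitive $n$th root of unity is $1+z+\dots+z^{n-1}$, so no nonempty proper subset of $\mu_n$ sums to zero. Lemma 6(b) then gives the lower bound $kn$. ∎

**Proof of Theorem 2.** Apply Proposition 5, Lemma 6(b) and Lemma 8 to the given expansion. They show that $n$ is even. After permuting the rows and interchanging the two factors in some summands, the expansion reads
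$$\det(v_1,\dots,v_n)=\sum_{j=2}^n\beta_j(v_1,v_j)\,g_j. \tag{2}$$
Here $\beta_j$ is a bilinear form on $V=F^n$, and $g_j$ involves neither $v_1$ nor $v_j$.

Fix $0\ne v\in V$. Let $K_j=\ker\beta_j(v,\cdot)$, and let $\overline K_j$ be its image in $V/Fv$. Then $\dim K_j\ge n-1$ and $\dim\overline K_j\ge n-2$.

We use Rado's theorem [R]: finitely many subspaces have linearly independent representatives if every $t$ of them span a space of dimension at least $t$. For the $n-1$ subspaces $\overline K_j$, the condition is automatic when $t\le n-2$.

Suppose the $\overline K_j$ span $V/Fv$. Then we can choose $v_j\in K_j$ so that $v,v_2,\dots,v_n$ is a basis of $V$. At this basis the left side of (2) is nonzero and the right side is zero, which is impossible.

So all the $K_j$ lie in one hyperplane containing $v$, and by dimension they all equal it. This holds for every $v\neq0$. It follows that:

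- $\beta_j(v,v)=0$ for all $v$, so $\beta_j$ is alternating;
- $\beta_j(v,\cdot)\ne0$ for $v\ne0$, so $\beta_j$ is nondegenerate;
- $\beta_j(v,\cdot)$ is proportional to $\beta_2(v,\cdot)$ for every $v$.

View the $\beta_j$ as isomorphisms $V\to V^*$. Every nonzero vector is an eigenvector of $\beta_2^{-1}\beta_j$, so this operator is a scalar. Absorbing the scalars into the $g_j$, we may assume that all the $\beta_j$ equal one nondegenerate alternating form $\omega$.

Let $g_j'$ be the coefficient of $\omega(v_1,v_j)$ in (1), for this $\omega$. Subtracting (1) from (2) gives
$$\sum_{j=2}^n\omega(v_1,v_j)\,(g_j-g_j')=0 .$$
If $v_2,\dots,v_n\in\overline F^{\,n}$ are linearly independent, so are the functionals $\omega(\cdot,v_j)$. The differences $g_j-g_j'$ do not involve $v_1$, so they vanish at every such tuple. These tuples are Zariski dense, and hence $g_j=g_j'$ for all $j$. ∎

## 6. Factoring the adjugate

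In this problem the roots of unity appear as Chern roots. Once more, the only exception comes from $-1\in\mu_n$.

**Lemma 9.** *Let $\Sigma\subset\mu_n\setminus\{1\}$ be stable under Galois conjugation, and of size $\rho$ with $1\le\rho\le(n-1)/2$. Suppose that $\sum_{\zeta\in\Sigma}Q(\zeta)\in\mathbb Z$ for every integer-valued polynomial $Q$ of degree at most $n-1$. Then $\Sigma=\{-1\}$.*

*Proof.* Put $m=n-\rho>n/2$ and $\chi(z)=\prod_{\zeta\in\Sigma}(z-\zeta)$. Fix $\zeta\in\Sigma$ and write
$$\frac{\chi(z)}{z-\zeta}=\sum_{j<\rho}b_jz^j ,$$
where the $b_j$ are algebraic integers. Apply the hypothesis to $Q=z^j\binom zm$ for each $j<\rho$, and sum with coefficients $b_j$. This shows that $\chi'(\zeta)\binom\zeta m$ is an algebraic integer. Also $\chi'(\zeta)$ divides $n$, because $\chi$ divides $z^n-1$.

Let $\nu$ be a 2-adic valuation on $\overline{\mathbb Q}$ with $\nu(2)=1$. We have shown that
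$$\nu(m!)-\sum_{a=0}^{m-1}\nu(\zeta-a)\ \le\ \nu(\chi'(\zeta))\ \le\ \nu(n). \tag{3}$$
Suppose that $\zeta\ne-1$.

*Case 1: the order of $\zeta$ is not a power of $2$.* Then $\nu(\zeta)=\nu(\zeta-1)=0$, so $\nu(\zeta-a)=0$ for every integer $a$. Thus (3) gives $\nu(m!)\le\nu(n)$.

For odd $n$ this is false, since $m\ge2$. For even $n$ we have $n\ge6$ and $n\ne8$. Then $4$ and $n/2$ are distinct integers in $[1,m]$, so $2n$ divides $m!$. This is again a contradiction.

*Case 2: the order of $\zeta$ is a power of $2$ and is at least $4$.* Write $n=4l$. Now $\nu(\zeta-a)=0$ for even $a$, and $\nu(\zeta-a)=\nu(\zeta-1)\le\frac12$ for odd $a$.

Put $u=\lfloor m/2\rfloor\ge l$. There are $u$ odd integers in $[0,m-1]$, and $\nu(m!)=u+\nu(u!)$. So (3) gives
$$\frac l2+\nu(l!)\le\frac u2+\nu(u!)\le\nu(\chi'(\zeta))\le2+\nu(l). \tag{4}$$
Hence $l/2+\nu((l-1)!)\le2$, which forces $l\le2$.

The set $\Sigma$ contains all conjugates of $\zeta$ and has at most $2l-1$ elements. Therefore $l=2$, $\zeta=\pm i$, and $\Sigma$ is $\{i,-i\}$ or $\{i,-i,-1\}$. Then $\chi'(\zeta)$ is $2\zeta$ or $2\zeta(\zeta+1)$, and has valuation at most $3/2$. But the left side of (4) equals $2$, a contradiction. ∎

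**Proof of Theorem 4.** Since $\det X$ is irreducible, we have $\det Y=(\det X)^d$ and $\det Z=(\det X)^{n-1-d}$ up to units, for some $0<d<n-1$ (see [B, §1]). We may replace $R$ by an algebraic closure $F$ of its fraction field. Put $\rho=\min(d,n-1-d)$. We must show that $n$ is even and $\rho=1$.

Let $N$ be the variety of pairs $(\ell,H)$, where $\ell$ is a line in $F^n$ and $H$ is a complementary hyperplane. Bergman proves, in every characteristic, that the factorization gives a morphism $N\to\mathrm{Gr}(\rho,n)$ sending each $(\ell,H)$ to a subspace of $H$ [B, the Proposition in §2]. Equivalently, the tautological hyperplane bundle $\mathcal H$ on $N$ has a subbundle $E$ of rank $\rho$.

Let $L=\mathcal O^n/\mathcal H$ and $h=c_1(L)$. The variety $N$ is the complement of the incidence divisor in $\mathbb P^{n-1}\times\mathbb P^{n-1}$. This divisor has bidegree $(1,1)$. It is a projective bundle over $\mathbb P^{n-1}$, so its Chow ring is generated by the two hyperplane classes. Excision therefore gives the integral Chow ring
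$$A^*(N)=\mathbb Z[h]/(h^n).$$
Likewise $K_0(\mathbb P^{n-1}\times\mathbb P^{n-1})\to K_0(N)$ is surjective, and $\mathcal O(1,1)$ is trivial on $N$. So $K_0(N)$ is spanned by the powers of $L$.

We have
$$c(E)\,c(\mathcal H/E)=c(\mathcal H)=\sum_{j=0}^{n-1}(-h)^j=\prod_{\zeta\in\mu_n\setminus\{1\}}(1+\zeta h).$$
The two factors on the left are represented by polynomials of degrees at most $\rho$ and $n-1-\rho$. So this identity holds in $\mathbb Z[h]$, and both degree bounds are attained. Hence
$$c(E)=\prod_{\zeta\in\Sigma}(1+\zeta h)$$
for a Galois-stable set $\Sigma\subset\mu_n\setminus\{1\}$ of size $\rho$.

Write $[E]=\sum_am_a[L^a]$ in $K_0(N)$, with $m_a\in\mathbb Z$. Taking Chern characters gives
$$\sum_{\zeta\in\Sigma}e^{\zeta h}\equiv\sum_am_ae^{ah}\pmod{h^n}.$$
Thus $\sum_{\zeta\in\Sigma}Q(\zeta)=\sum_am_aQ(a)$ for every polynomial $Q$ of degree at most $n-1$. The right side is an integer when $Q$ is integer-valued. (These are the classical Schwarzenberger conditions.) Lemma 9 now gives $\Sigma=\{-1\}$, so $n$ is even and $\rho=1$. ∎

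## 7. What remains open

Theorem 3 does not determine $\operatorname{prk}(D_{n,k})$ exactly when $n$ is odd and composite and $k\ge2$.

We also do not determine the *strength* of $\det_n$, in which the factors may be arbitrary homogeneous polynomials of positive degree. Proposition 5 needs homogeneity in each row. The strength equals $n$ for prime $n$ by [CZ], and (1) bounds it by $n-1$ for even $n\ge4$. Both facts are consistent with the formula of Theorem 1 holding for strength as well.

## References

[B] G. M. Bergman, *Can one factor the classical adjoint of a generic matrix?*, Transformation Groups 11 (2006), 7–15; arXiv:math/0306126.

[BL] R.-O. Buchweitz and G. J. Leuschke, *Factoring the adjoint and maximal Cohen–Macaulay modules over the generic determinant*, arXiv:math/0505315.

[CY] Q. Chen and K. Ye, *Partition rank and analytic rank over finite field*, arXiv:2611.30721.

[CZ] Q. Chen and Y. Zhao, *Lower bounds on the strength of the determinant*, arXiv:2607.21015.

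[DMR] M. Develin, J. L. Martin and V. Reiner, *Classification of Ding's Schubert varieties: finer rook equivalence*, arXiv:math/0403530.

[EG] D. Edidin and W. Graham, *Equivariant intersection theory*, Invent. Math. 131 (1998), 595–634.

[F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[GHS] H. Glover, W. Homer and R. Stong, *Splitting the tangent bundle of projective space*, Indiana Univ. Math. J. 31 (1982), 161–166.

[JZ] N. Jing and J. Zhang, *Quantum Pfaffians and hyper-Pfaffians*, arXiv preprint, September 2013.

[LM] A. Lampert and G. Moshkovitz, *Slice rank and partition rank of the determinant*, arXiv:2509.06294.

[N] E. Naslund, *The partition rank of a tensor and $k$-right corners in $\mathbb F_q^n$*, J. Combin. Theory Ser. A 174 (2020).

[R] R. Rado, *A theorem on independence relations*, Quart. J. Math. 13 (1942), 83–89.
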